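# An elementary proof that the semigroup of Betti diagrams is finitely generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erman proved that the Betti diagrams of graded modules over a polynomial ring, restricted to a finite window, form a finitely generated semigroup. His proof rests on the Boij–Söderberg theorems. We give a short proof, over any field, that assumes only textbook commutative algebra. It uses a single construction on modules, which deletes one degree from a Betti table. This construction yields both the modules and the inequalities that the proof needs.

## 1. Introduction

Let $k$ be any field. Polynomial rings over $k$ are standard graded. A *table* is a finitely supported array $v=(v_{i,j})$ of rational numbers, indexed by $i\ge 0$ and $j\in\mathbb Z$. We call $i$ the *column*. The *Betti table* (or Betti diagram) of a finitely generated graded module $M$ is given by $\beta_{i,j}(M)=\dim_k\operatorname{Tor}_i(M,k)_j$. Betti tables add under direct sums.

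**Theorem 1** (Erman [Er]). *Let $n\ge0$, and let $\Omega\subset\mathbb N\times\mathbb Z$ be finite. The semigroup of Betti tables over $k[x_1,\dots,x_n]$ with support in $\Omega$ is finitely generated.*

Erman's semigroup $B_{\rm mod}(\underline d,\overline d)$ is the case $\Omega=\{(i,j): i\le p,\ \underline d_i\le j\le\overline d_i\}$. The modules need not be Cohen–Macaulay.

### Previous proofs

Erman deduces the theorem from two facts, conjectured for Cohen–Macaulay modules by Boij and Söderberg [BS08].

* Pure resolutions exist for all degree sequences. This is due to Eisenbud, Fløystad and Weyman [EFW] in characteristic zero, and to Eisenbud and Schreyer [ES09] in general.
* Every Betti table is a nonnegative combination of pure tables. This is proved in [ES09] for Cohen–Macaulay modules and in [BS12] in general.

The deduction is short, and the difficulty lies in these two facts. Indeed, Theorem 1 is equivalent to the finite generation of the cone spanned by the semigroup, by the standard argument in Section 6. So the proof to be simplified is the whole argument, including these inputs.

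The simplest complete treatment of the inputs that I know is that of Eisenbud and Schreyer [ES10]. It has four parts:

1. a description of the boundary facets of the simplicial fan of pure tables;
2. a construction of supernatural vector bundles, by the Künneth formula and a finite projection;
3. two positivity theorems for a pairing of Betti tables with cohomology tables, the second proved with the spectral sequence of a Čech double complex;
4. a separate construction of pure resolutions, by pushing forward a Koszul complex from a product of projective spaces.

Eisenbud and Erman [EE] later derived the positivity from a pairing of derived categories.

### What is new

For $c\in\mathbb Z$, define a linear operator on tables by

$$
(T_cv)_{i,j}=\begin{cases}(c-j)\,v_{i,j}&\text{if } j\le c,\\ (j-c)\,v_{i+1,j}&\text{if } j>c,\end{cases}\qquad (i\ge0).
$$

The new ingredient is Lemma 2: $T_c$ sends the Betti table of an *arbitrary module* to the Betti table of a *module*, and it saves a variable whenever the syzygy theorem allows. The proof is an explicit substitution followed by a count of monomials.

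This one lemma replaces parts 2, 3 and 4. Applied repeatedly to the residue field, it gives pure resolutions. Applied to any module, it reduces all the required inequalities to the rank–nullity theorem. A direct induction on the support of a table then replaces part 1. No sheaves, spectral sequences, derived categories, general position arguments or fans occur.

Several ideas are borrowed. Geometrically, Lemma 2 is a pushforward along $\mathbb P^1$. It is modelled on the pushforward constructions of [ES09, ES10], whose Čech form is explained in [BEK]. The functionals of Section 4 are those of Eisenbud and Schreyer, in the closed form given in [BS12]. Our rank count is the simplest case of the last step of the positivity proof in [ES10]. Pulling back simple inequalities along a functor is the strategy of [EE], although the functor used there does not preserve resolutions. The greedy subtraction in Section 5 is the algorithm of [BS08].

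### Facts used

Besides minimal free resolutions, the Koszul complex and Lagrange interpolation, we use only the following standard facts (see [Ei]).

* **Syzygy theorem.** Betti tables in $n$ variables vanish in columns $>n$.
* **Prime filtrations.** A finitely generated module over a Noetherian ring $S$ has a finite filtration with quotients $S/\mathfrak p$, with $\mathfrak p$ prime.
* **Auslander–Buchsbaum.** A finitely generated graded module of projective dimension $<n$ over $k[y_1,\dots,y_n]$ has no nonzero element killed by a power of $(y_1,\dots,y_n)$.
* **Dickson's lemma.** Every subset of $\mathbb N^s$ has finitely many minimal elements in the termwise order.

Note also that adjoining a variable, $M\mapsto M\otimes_k k[x]$, does not change the Betti table.

## 2. Deleting a degree

**Lemma 2.** *Let $M$ be a finitely generated graded module over $S=k[x_0,\dots,x_n]$, and let $c\in\mathbb Z$. If $T_c\beta(M)$ vanishes in columns $>n$, then it is a Betti table over $R=k[y_1,\dots,y_n]$.*

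*Proof.* Put $\mathfrak n=(y_1,\dots,y_n)$. Call a complex of $R$-modules *good* if $H_i=0$ for $i\ge2$ and $H_1$ is killed by a power of $\mathfrak n$.

**Step 1: three good complexes.** Let $t$ be a variable of degree $0$. Map $S$ to $R[t]$ by

$$x_i\longmapsto y_i-t\,y_{i+1},\qquad\text{where } y_0=y_{n+1}=0. \tag{1}$$

The form $\ell=x_0+x_1t+\dots+x_nt^n$ maps to $0$. The images of $x_1,\dots,x_n$ are obtained from $y_1,\dots,y_n$ by a unitriangular change of variables over $k[t]$. Hence $R[t]=S[t]/(\ell)$, and the images of the $x_i$ generate $\mathfrak nR[t]$.

Let $(F,\partial)$ be the minimal free resolution of $M$, with a fixed homogeneous basis. Then

$$L=F\otimes_S R[t,t^{-1}]$$

is a complex of graded free $R$-modules with $\partial L\subseteq\mathfrak nL$. It has the basis $t^ae$, where $a\in\mathbb Z$ and $e$ runs over the basis of $F$. Put

$$L^+=\operatorname{span}_R\{t^ae: a\ge0\},\qquad L^-=\operatorname{span}_R\{t^ae: a<c-\deg e\}.$$

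We claim that $L^+$, $L$ and $L^-$ are good complexes.

First, $L^+=F[t]/\ell F[t]$, and $F[t]$ resolves $M[t]$. So $H_i(L^+)=0$ for $i\ge2$, and $H_1(L^+)$ is the kernel of $\ell$ on $M[t]$. Take a prime filtration of $M$. On the domain $(S/\mathfrak p)[t]$, multiplication by $\ell$ is injective unless $\mathfrak p=(x_0,\dots,x_n)$. The kernel on $M[t]$ is therefore killed by a power of $(x_0,\dots,x_n)$. Thus $L^+$ is good, and so is its localization $L$.

Next, $L^-$ is free over $R[t^{-1}]$ on the elements $t^{c-1-\deg e}e$. The entry of $\partial$ from $e$ to $e'$ is a form of degree $\deg e-\deg e'$. So in this basis, the differential is obtained from that of $F$ by the substitution $x_i\mapsto t^{-1}y_i-y_{i+1}$. In the variables

$$x_i'=x_{n-i},\qquad y_i'=-y_{n+1-i},\qquad t'=t^{-1},$$

this substitution is again (1). Hence $L^-$ is a subcomplex of $L$, and it is good by the argument for $L^+$.

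**Step 2: glue them.** Form the mapping cone

$$C_i=L_i^+\oplus L_i^-\oplus L_{i+1},\qquad \delta(u,v,w)=(\partial u,\ \partial v,\ u+v-\partial w).$$

The exact sequences $H_{i+1}(L)\to H_i(C)\to H_i(L^+)\oplus H_i(L^-)$ show that $C$ is good.

**Step 3: cancel.** Let $A$, $U$ and $B$ be the spans of the basis vectors $t^ae$ that lie, respectively, in both $L^+$ and $L^-$, in $L^+$ only, and in neither. Thus $L^+=A\oplus U$ and $L=U\oplus L^-\oplus B$ as $R$-modules. Consider the submodules

$$\tilde A=\{(u,-u,0):u\in A\},\qquad W=U\oplus L^-\oplus0,\qquad \tilde B=0\oplus0\oplus B$$

of $C$. We have $\tilde A\oplus W=L^+\oplus L^-\oplus 0$. The third coordinate of $\delta$ maps $W$ isomorphically onto $U\oplus L^-$. Therefore

$$C=\tilde A\oplus W\oplus\delta W\oplus\tilde B$$

as graded $R$-modules, and $W\oplus\delta W$ is an exact subcomplex. The quotient $G=C/(W\oplus\delta W)$ is thus a good complex of graded free modules, with

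$$G_i\cong A_i\oplus B_{i+1}.$$

It is minimal, because $\delta$ maps $\tilde A$ and $\tilde B$ into $\mathfrak nC$.

Let $e$ be a basis element of $F$ of degree $j$.

* If $j\le c$, it contributes to $A$ the $c-j$ vectors $t^ae$ with $0\le a<c-j$, and nothing to $B$.
* If $j>c$, it contributes to $B$ the $j-c$ vectors $t^ae$ with $c-j\le a<0$, and nothing to $A$.

So for $i\ge0$, the module $G_i$ has exactly $(T_c\beta(M))_{i,j}$ generators of degree $j$.

**Step 4: exactness.** By hypothesis, $G_i=0$ for $i>n$. Since $G$ is good, $\operatorname{coker}(G_2\to G_1)$ is either zero or has the free resolution $0\to G_n\to\dots\to G_1$, of length less than $n$. Its submodule $H_1(G)$ is killed by a power of $\mathfrak n$, so $H_1(G)=0$ by Auslander–Buchsbaum. Hence $G_{\ge0}$ is the minimal free resolution of $\operatorname{coker}(G_1\to G_0)$. ∎

## 3. Pure tables

A *degree sequence of length* $r\ge0$ is a sequence of integers $d=(d_0<\dots<d_r)$. We put $d_i=\infty$ for $i>r$ and order degree sequences termwise. The *pure table* $\pi(d)$ has the entries

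$$\pi(d)_{i,d_i}=\prod_{0\le h\le r,\ h\ne i}\frac1{|d_h-d_i|}\qquad(0\le i\le r),$$

and is zero elsewhere. Directly from the definitions, if $r\ge1$ and $c$ is one of $d_0,\dots,d_r$, then

$$T_c\,\pi(d)=\pi(d\setminus c). \tag{2}$$

**Proposition 3.** *If $d$ has length $r\le n$, then $(d_r-d_0)!\,\pi(d)$ is a Betti table in $n$ variables.*

*Proof.* Put $N=d_r-d_0$. By the Koszul complex, the module $k(-d_0)$ in $N$ variables has Betti table $N!\,\pi(d_0,d_0+1,\dots,d_r)$. Use (2) to delete the $N-r$ unwanted degrees, one at a time. Lemma 2 applies at each step, since the length and the number of variables start out equal and drop by one together. We obtain $N!\,\pi(d)$ in $r$ variables. Now adjoin $n-r$ variables. ∎

For example, $T_1$ turns the Koszul numbers $1,3,3,1$ in degrees $0,1,2,3$ into $1,3,2$ in degrees $0,2,3$. This is the Betti table of $k[y_1,y_2]/(y_1,y_2)^2$.

## 4. Inequalities

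Let $d$ be a degree sequence of length $r$, and let $0\le q<r$ satisfy $d_{q+1}=d_q+1$. For such a pair $(d,q)$, put

$$f_{d,q}(z)=\prod_{0\le h\le r,\ h\ne q,q+1}(d_h-z),\qquad E_{d,q}(v)=\sum_{i\ge0}\ \sum_{j\le d_i}(-1)^if_{d,q}(j)\,v_{i,j}.$$

For $i>r$, the inner sum runs over all $j$.

**Proposition 4.** *Every Betti table $v$ satisfies $E_{d,q}(v)\ge0$.*

*Proof.* We use induction on $r$.

Suppose $r=1$, so that $d=(c,c+1)$ and $f_{d,q}=1$. Let $F$ be a minimal free resolution with table $v$. Let $F_0'\subseteq F_0$ be spanned by the basis elements of degree $\le c$, and $F_1'\subseteq F_1$ by those of degree $\le c+1$. By minimality, $\partial_1$ maps $F_1'$ into $F_0'$. Hence

$$\operatorname{rank}F_1'\le\operatorname{rank}F_0'+\operatorname{rank}\ker\partial_1=\operatorname{rank}F_0'+\sum_{i\ge2}(-1)^i\operatorname{rank}F_i.$$

This is the required inequality.

Suppose $r>1$. Choose a finite term $c$ of $d$ other than $d_q$ and $d_{q+1}$. Let $d'=d\setminus c$, and let $q'$ be the position of $d_q$ in $d'$. Then $f_{d,q}(z)=(c-z)f_{d',q'}(z)$. Moreover:

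* if $j<c$, then $j\le d_i'$ is equivalent to $j\le d_i$;
* if $j>c$, then $j\le d_i'$ is equivalent to $j\le d_{i+1}$, and $j\le d_0$ is false.

Comparing terms gives

$$E_{d,q}(v)=E_{d',q'}(T_cv).$$

If $v$ is a Betti table in $n$ variables, then $v$ and $T_cv$ vanish in columns $>n$. Adjoining a variable and applying Lemma 2 shows that $T_cv$ is a Betti table. The right side is therefore nonnegative by induction. ∎

We also need the identity

$$E_{e,q}(\pi(d))=0\qquad\text{whenever } e\ge d. \tag{3}$$

To see this, let $d$ have length $r$. Then $e$ has length at most $r$, so $f=f_{e,q}$ has degree less than $r$. Since $d_i\le e_i$, every nonzero entry of $\pi(d)$ occurs in the sum, and

$$E_{e,q}(\pi(d))=\sum_{i=0}^r\frac{f(d_i)}{\prod_{h\ne i}(d_h-d_i)}.$$

By Lagrange interpolation at $d_0,\dots,d_r$, this is $(-1)^r$ times the coefficient of $z^r$ in $f$, which is zero.

## 5. Decomposition

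**Proposition 5.** *Every Betti table is a nonnegative rational combination of pure tables.*

*Proof.* Let $w$ be a nonzero table with nonnegative entries, and let $r$ be its last nonzero column. Let $m_i$ be the least $j$ with $w_{i,j}\neq0$, or $\infty$ if there is none. Define a degree sequence $d=d(w)$ of length $r$ by

$$d_r=m_r,\qquad d_i=\min(m_i,\ d_{i+1}-1)\quad(i<r).$$

Then $w_{i,j}=0$ for $j<d_i$. Shrinking the support of $w$ can only increase $d(w)$.

We show that $w$ is a nonnegative rational combination of pure tables whenever

$$E_{e,q}(w)\ge0\quad\text{for all pairs }(e,q)\text{ with } e\ge d(w). \tag{4}$$

This suffices, since nonzero Betti tables satisfy (4) by Proposition 4. We use induction on the size of the support of $w$.

First, $w_{i,d_i}>0$ for all $i\le r$. Otherwise, take the largest $q\le r$ with $w_{q,d_q}=0$. By the definition of $d$, we have $q<r$ and $d_{q+1}=d_q+1$. In $E_{d,q}(w)$, the terms with $j<d_i$ vanish. The polynomial $f=f_{d,q}$ vanishes at the other finite $d_i$, and it has sign $(-1)^q$ at both $d_q$ and $d_{q+1}$. Hence

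$$E_{d,q}(w)=|f(d_q)|\,w_{q,d_q}-|f(d_{q+1})|\,w_{q+1,d_{q+1}}<0,$$

contradicting (4).

Thus $\lambda=\min_{i\le r} w_{i,d_i}/\pi(d)_{i,d_i}$ is positive. The table $w'=w-\lambda\pi(d)$ is nonnegative and has strictly smaller support than $w$. If $w'=0$, we are done. Otherwise, every $e\ge d(w')$ satisfies $e\ge d$, so (3) gives

$$E_{e,q}(w')=E_{e,q}(w)\ge0.$$

Hence $w'$ satisfies (4), and the induction hypothesis applies to it. ∎

## 6. Proof of Theorem 1

The remaining step is a standard argument on affine semigroups; compare [BG, Chapter 2]. Erman carries it out with semigroup rings.

Let $\mathcal B$ be the semigroup in the theorem. Only finitely many pure tables of length at most $n$ are supported in $\Omega$. By Proposition 3, they have positive multiples $u_1,\dots,u_s\in\mathcal B$.

Let $v\in\mathcal B$, and decompose it by Proposition 5. A pure table that occurs with positive coefficient has its support inside that of $v$. It is therefore supported in $\Omega$ and has length at most $n$. So $v=\sum_h\lambda_hu_h$ with all $\lambda_h\ge0$. Taking integer parts gives

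$$v=b+\sum_h a_hu_h,\qquad a\in\mathbb N^s,$$

where $b$ belongs to the finite set $P$ of integer tables with $0\le b\le\sum_hu_h$ entrywise.

For each $b\in P$, put

$$X_b=\Big\{a\in\mathbb N^s:\ b+\sum_h a_hu_h\in\mathcal B\Big\}.$$

By Dickson's lemma, $X_b$ has finitely many minimal elements. Given $v$ as above, choose a minimal $a'\in X_b$ with $a'\le a$. Then

$$v=\Big(b+\sum_ha_h'u_h\Big)+\sum_h(a_h-a_h')\,u_h.$$

So $\mathcal B$ is generated by $u_1,\dots,u_s$ together with the finitely many elements $b+\sum_h a'_hu_h$ of $\mathcal B$, where $b\in P$ and $a'$ is minimal in $X_b$. ∎

**Remark.** The Cohen–Macaulay variant noted in [Er] follows at once. A Betti table determines projective dimension and codimension, and a nonzero direct summand of a Cohen–Macaulay module is Cohen–Macaulay of the same codimension. So the subsemigroup of $\mathcal B$ coming from Cohen–Macaulay modules of a fixed codimension is generated by those generators of $\mathcal B$ that it contains.
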